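\documentclass{article}
\usepackage{amsmath,amssymb}

\def\A{{\cal A}}
\def\E{{\cal E}}
\def\I{{\cal I}}
\def\L{{\cal L}}
\def\RR{{\cal R}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\pa{\partial}
\def\d{{\rm d}}
\def\a{\alpha}
\def\b{\beta}
\def\de{\delta}
\def\la{\lambda}
\def\La{\Lambda}
\def\s{\sigma}
\def\z{\zeta}
\def\om{\omega}
\def\Om{\Omega}
\def\De{\Delta}
\def\vth{\vartheta}
\def\wh{\widehat}
\def\EOP{~\hfill $\diamondsuit$\medskip}
\def\EOD{~\hfill $\clubsuit$\medskip}
\def\EOR{~\hfill $\odot$\medskip}
\def\head#1{\medskip\noindent{\bf #1.}}

\begin{document}

\title{\bf On the rigidity of mu-symmetries, and the reductions they produce}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Summary.} Gaeta and Morando proved that $\mu$-symmetries reduce PDEs as standard symmetries do. We determine when they can do more. Consider a scalar equation of order $k\ge2$ in $p\ge2$ variables, with $\mu$ closed only on solutions. If $\mu$ is of first order, a $\mu$-symmetry is a rescaled Lie-point symmetry unless $(p,k)=(2,2)$. Let now $\mu$ have any order, with analytic data and square-free symbol. Near the invariant solutions of a nontrivial reduction, $\mu$ then has order at most two, and the $\mu$-symmetry is a rescaled contact symmetry unless $(p,k)$ is $(2,2)$ or $(2,3)$. All these exceptions occur. For systems in first order form the reduction theorem has a converse: every reduction comes from a $\mu$-symmetry.

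\section*{Introduction}

Symmetry reduction is one of the few general ways of finding explicit solutions to nonlinear differential equations \cite{Olv}. Muriel and Romero \cite{MuR} found that for ODEs it survives a deformation of the prolongation rule by a function $\la$. Gaeta and Morando \cite{GM} carried this over to PDEs, where $\la$ becomes a horizontal one-form $\mu$ subject to a compatibility condition. Their main result (theorem 4 there, and theorem 8 for systems) is that a $\mu$-symmetry reduces an equation in the same way as a standard symmetry.

Cicogna, Gaeta and Morando \cite{CGM} then showed that a form which is compatible on the whole jet space is locally a pure gauge, so that a scalar $\mu$-symmetry is a multiple of a standard, possibly generalized, symmetry. When compatibility holds only on solutions they obtained a nonlocal symmetry of exponential type. This picture was later recast in terms of coverings \cite{CFG}, and related to Sokolov's pseudosymmetries \cite{Sok,CFCS}. As far as we know, two questions have remained unanswered. Which equations can have {\it genuine} $\mu$-symmetries, that is, ones which are not multiples of a local symmetry? And does every reduction come from a $\mu$-symmetry?

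In this note we take up both questions, requiring compatibility only on solutions. For a scalar equation of order $k\ge2$ in $p\ge2$ variables, and first order forms as in \cite{GM}, every $\mu$-symmetry is a rescaled Lie-point symmetry unless $(p,k)=(2,2)$ (theorem 1). Our main result concerns forms of arbitrary order. If the data are analytic and the symbol has no repeated factor, then near an invariant solution $\mu$ has order at most two; for $k=2$ the reduced equation must not be an identity (theorem 2). It follows that the $\mu$-symmetry is a rescaled {\it contact} symmetry unless $(p,k)$ is $(2,2)$ or $(2,3)$ (theorem 3). Examples show that both exceptions occur, and that with repeated factors there are exceptions of every order $k$ in two variables.

Matrix forms behave in the opposite way. A vector field reduces a system if and only if it is a $\mu$-symmetry of the first order form of that system (theorem 4). The sufficient condition of \cite{GM} thus becomes necessary as well.

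Two of our tools are known. The exactness of closed horizontal one-forms for $p\ge3$ is a case of Vinogradov's two-line theorem \cite{Vin}, and we include a short proof. Differentiating a determining equation with respect to the highest derivatives is the usual way to study generalized symmetries \cite{AT,MSS}. The step we believe to be new is that the resulting equation for the symbol of $\mu$ is singular where the characteristic of the vector field vanishes, and has no regular nonzero solution there.

We do not list all the equations in the two exceptional cases. For $C^\infty$ data, theorems 2 and 3 are proved only under a stronger condition on the symbol, which holds generically when $p\ge3$.

\section{Contact forms and symbols}

We follow the notation of \cite{GM,Olv}. The space $M$ has coordinates $(x^1,\dots,x^p,u)$, $J=(j_1,\dots,j_p)$ is a multiindex, $e_i$ is a unit multiindex, and $D_i$ are the total derivatives. Repeated indices $i$ are summed. All statements are local. Until section 4 there is one dependent variable, $p\ge2$ and $k\ge2$.

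Let $\De$ be the equation $F(x,u^{(k)})=0$, with solution manifold $S_\De\subset J^{(k)}M$. With $F_J=\pa F/\pa u_J$, its linearization and its {\bf symbol} are
$$ L=\sum_{|J|\le k}F_JD_J\ ,\qquad \s(\eta)=\sum_{|J|=k}F_J\,\eta^J\ . $$
We always assume $\s\ne0$ at the point considered, and write $\s^i=\pa\s/\pa\eta_i$.

After a linear change of the $x$, the coefficient of $\eta_1^k$ is nonzero and $\De$ can be solved for $u_{ke_1}$. The infinite prolongation $S^\infty$ of $\De$ then has as coordinates the $x^i$ and the $u_J$ with $j_1<k$, which we call {\it internal}. Any other $u_J$ is a function of internal coordinates of order at most $|J|$. We fix $z\in S^\infty$ and denote by $\A$ the ring of germs at $z$ of functions of finitely many internal coordinates. These are smooth, or real analytic when so stated.

For $g\in\A$ put $\de g=\d g-(D_ig)\,\d x^i$, and let $\vth=\de u$, $\vth_J=\de u_J$. The contact forms on $S^\infty$ make up a free $\A$-module $\E$, with the internal $\vth_J$ as a basis. The $D_i$ act on $\E$ as Lie derivatives and commute with $\de$. Hence $\vth_J=D_J\vth$ and $L\vth=\de F=0$. Let $\E_m$ be spanned by the internal $\vth_J$ with $|J|\le m$, and $\E_{-1}=0$. A function $g$ has order at most $m$ exactly when $\de g\in\E_m$.

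The ring $\RR=\A[\eta]/(\s)$ is a free $\A$-module, with the $\eta^J$, $j_1<k$, as a basis. The {\bf symbol} $[\a]_m\in\RR$ of $\a\in\E_m$ is obtained by dropping the terms with $|J|<m$ and replacing $\vth_J$ by $\eta^J$ in the others. It vanishes if and only if $\a\in\E_{m-1}$. For $b\in\RR$, written in this basis, we set
$$ \{\s,b\}=\s^i\,D_ib-\frac{\pa b}{\pa\eta_i}\,D_i\s\ \in\ \RR\ , $$
where $D_i$ acts on the coefficients.

\head{Lemma 1} {\it Let $\a\in\E_m$. Then:

{\rm (i)} $D_i\a\in\E_{m+1}$ and $[D_i\a]_{m+1}=\eta_i[\a]_m$;

{\rm (ii)} multiplication by $\eta_2$ is injective on $\RR$, so that $D_2\a\in\E_m$ implies $\a\in\E_{m-1}$;

{\rm (iii)} $L\a\in\E_{m+k-1}$ and $[L\a]_{m+k-1}=\{\s,[\a]_m\}$.}

\head{Proof} It suffices to check (i) for an internal $\vth_J$. This is immediate unless $J+e_i=ke_1+K$, where $K$ has zero first entry. In that case it follows from $D_KL\vth=0$. Multiplication by $\eta_2$ maps the basis of $\RR$ injectively into itself, which gives (ii).

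For (iii), write $\a=B\vth$, with $B$ a total differential operator of order $m$ and principal symbol $[\a]_m$. Since $L\vth=0$, we have $L\a=[L,B]\vth$. The commutator has order $m+k-1$ and principal symbol $\{\s,[\a]_m\}$, and we conclude by (i). \EOP

We also need the Poincar\'e lemma for jet spaces with no equation imposed, see \cite{Olv}.

\head{Lemma 2} {\it Let $n\ge2$, and let $\la_1,\dots,\la_n$ be functions on a jet space of maps $\R^n\to\R^q$, possibly depending on a parameter. If $D_i\la_j=D_j\la_i$ identically, then locally $\la_i=D_iP$ for a differential function $P$.}

\head{Proof} The linearizations $\ell_i$ of the $\la_i$ satisfy $D_i\circ\ell_j=D_j\circ\ell_i$. Their top order symbols $a_i$ thus satisfy $\eta_ia_j=\eta_ja_i$. As $n\ge2$, this gives $a_i=\eta_is$ for some $s$, and $a_i=0$ in order zero. Subtracting $D_i\circ s(D)$ and descending, we find $\ell_i=D_i\circ T$ for an operator $T$.

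Take a polynomial $u_0(x)$ which has the given jet to a sufficiently high order. Then
$$ \la_i[u]-\la_i[u_0]=D_i\int_0^1T[u_0+t(u-u_0)]\,(u-u_0)\,\d t\ , $$
and $\la_i[u_0]\,\d x^i$ is a closed form in $x$ alone, hence exact. \EOP

\section{PDEs: $\mu$-symmetries and the compatibility condition}

Let $X=\xi^i\pa_i+\varphi\,\pa_u$ be a Lie-point vector field, with characteristic $Q=\varphi-\xi^iu_i$. We also allow contact vector fields, for which $Q$ is any function on $J^{(1)}M$ and $\xi^i=-\pa Q/\pa u_i$. Given $\mu=\la_i\,\d x^i$, put $\nabla_i=D_i+\la_i$. The $\mu$-prolongation of \cite{GM} is
$$ Y=\xi^i\frac{\pa}{\pa x^i}+\sum_J\left(\nabla_JQ+\xi^iu_{J,i}\right)\frac{\pa}{\pa u_J}\ . \eqno(1) $$
Its second order coefficients are unambiguous only if $(D_i\la_j-D_j\la_i)\,Q=0$. So, provided $Q\ne0$ on a dense subset of $S^\infty$, the least one can require is the compatibility condition
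$$ D_i\la_j=D_j\la_i\quad\hbox{on }S^\infty\ . \eqno(2) $$
Tangency of $Y$ to the equation then reads
$$ \sum_JF_J\,\nabla_JQ=0\quad\hbox{on }S^\infty\ . \eqno(3) $$

\head{Definition 1} Let $\la_i\in\A$, of any order. The field $X$ is a {\bf $\mu$-symmetry} of $\De$ if (2) and (3) hold. \EOD

A {\it standard} symmetry is a function $W\in\A$ with $LW=0$. It is a contact symmetry if it has order at most one, and a Lie-point symmetry if moreover it is affine in the $u_i$. Equations (2) and (3) are preserved by the gauge transformations
$$ (Q,\mu)\ \mapsto\ (e^PQ,\ \mu-DP)\ ,\qquad DP:=(D_iP)\,\d x^i\ . \eqno(4) $$
In particular, if $\mu=DP$ then (3) says that $e^PQ$ is a standard symmetry.

\head{Definition 2} A $\mu$-symmetry is {\bf genuine} if $e^PQ$ is not a standard symmetry for any $P\in\A$. \EOD

\head{Remark 1} By theorem 2 of \cite{GM}, equation (3) says that $S^\infty$ carries a vector field $Y$ with $\vth(Y)=Q$ and $\L_Y\a+\a(Y)\,\mu\in\E$ for all $\a\in\E$. Hence both definitions are invariant under contact transformations. \EOR

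\head{Lemma 3} {\it Let $\mu$ have order at most $m$, with $m\ge1$, and satisfy {\rm (2)}. If $p\ge3$, or if $m\le k-2$, then $\mu=DP$ for some $P\in\A$ of order at most $m-1$.}

\head{Proof} Let $p\ge3$. The internal coordinates are the jets of the $k$ functions $u,u_{e_1},\dots,u_{(k-1)e_1}$ with respect to $x^2,\dots,x^p$, and $x^1$ is a parameter. No equation constrains these jets. By lemma 2 there is $P$ with $\la_i=D_iP$ for $i\ge2$. The function $\nu=\la_1-D_1P$ satisfies $D_i\nu=0$ for $i\ge2$. By lemma 1(ii) we get $\de\nu=0$. So $\nu$ depends on $x^1$ alone, and can be absorbed into $P$.

Let $m\le k-2$. Then $D_i\la_j-D_j\la_i$ has order less than $k$, and all coordinates of such order are internal. Hence (2) holds identically, and lemma 2 applies directly.

In both cases $D_2\,\de P=\de\la_2\in\E_m$, so $\de P\in\E_{m-1}$ by lemma 1(ii). \EOP

\head{Corollary} {\it If $p\ge3$, no scalar equation has genuine $\mu$-symmetries.}

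\head{Theorem 1} {\it Let the Lie-point vector field $X$ be a $\mu$-symmetry of $\De$, with $\la_i$ smooth functions on $J^{(1)}M$. If $(p,k)\ne(2,2)$, then $\mu=DP$ with $P=P(x,u)$, and $e^PX$ is a Lie-point symmetry of $\De$.}

\head{Proof} Either $p\ge3$ or $k\ge3$, so lemma 3 applies with $m=1$. By (4), $e^PQ$ is a standard symmetry, and it is the characteristic of $e^PX$. \EOP

\section{The order of $\mu$}

When $\mu$ has higher order, lemma 3 yields only a generalized symmetry for $p\ge3$, and nothing for $p=2$ and $m\ge k-1$. We now show that the order of $\mu$ is bounded near the jets which matter for reduction.

The $X$-invariant set $\I_X\subset J^{(k)}M$ is defined by $D_JQ=0$, $|J|<k$. We make the following assumptions.

\medskip
\noindent (H1) At $z$ we have $Q=D_1Q=\dots=D_pQ=0$, and the $\pa Q/\pa u_i$ are not all zero.

\smallskip
\noindent (H2) If $k=2$, then $F$ does not vanish identically on $\I_X$ near $z$.

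\smallskip
\noindent (H3) Either (a) $F,Q,\mu$ are analytic and $\s(z)$ is square-free; or (b) they are smooth and, at $z$, the polynomial $\z_i\s^i$ is coprime to $\s$ for every nonzero $\z\in\C^p$.

\medskip
Condition (H1) holds along every invariant solution when $X$ is transversal. Condition (H2) says that the reduced equation is not an identity. Condition (b) implies that $\s(z)$ is square-free. It holds if $p\ge3$ and the complex projective hypersurface $\s(z)=0$ is nonsingular, since $\s(z)$ is then irreducible and not a cone. In particular it holds for nondegenerate second order symbols with $p\ge3$.

By a generic choice of the $x$ we may also assume $Q_{u_1}\ne0$ at $z$. We put
$$ \tau=(D_iQ)\,\s^i\ . $$

\head{Lemma 4} {\it Under {\rm (H1)--(H3)}, every neighbourhood of $z$ in $S^\infty$ contains a point $z'$ at which $Q=0$ and $\tau$ is coprime to $\s$.}

\head{Proof} Among the functions $Q,D_1Q,\dots,D_pQ$, only $D_1Q$ contains $u_{11}$, and it does so with coefficient $Q_{u_1}\ne0$.

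If $k\ge3$, then $u_{11}$ is internal, and we get $z'$ from $z$ by changing it slightly. If $k=2$, the equation reads $u_{11}=f$ with $f$ free of $u_{11}$. By (H2) there are points of $\I_X$ arbitrarily close to $z$ with $u_{11}\ne f$. We get $z'$ from one of them by replacing $u_{11}$ with $f$.

In both cases $Q=D_2Q=\dots=D_pQ=0$ and $D_1Q\ne0$ at $z'$, so $\tau$ is a nonzero multiple of $\s^1$. Since $\s(z)$ is square-free and contains $\eta_1^k$, its discriminant with respect to $\eta_1$ is a nonzero polynomial. The same is true at $z'$, and so $\s^1$ is coprime to $\s$ there. \EOP

\head{Lemma 5} {\it Let $X$ be a $\mu$-symmetry with $\mu$ of order at most $m$, where $m\ge3$, and let $b=[\de\la_2]_m$. Then, in $\RR$,
$$ Q\,\big(\eta_2\{\s,b\}+(D_2\s)\,b\big)+\eta_2\,(\nabla_iQ)\,\s^i\,b=0\ . \eqno(5) $$}

\head{Proof} For $K\ne0$ set $\om_K=D_{K-e_i}\,\de\la_i$, where $i$ is any index with $K\ge e_i$ (no sum). By (2) this does not depend on $i$. We have $\om_K\in\E_{m+|K|-1}$ and $D_i\om_K=\om_{K+e_i}$. As $D_2\om_K=D_K\de\la_2$, lemma 1(i) gives
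$$ \eta_2\,[\om_K]_{m+|K|-1}=\eta^K\,b\ . \eqno(6) $$
From $\de(\nabla_ig)=\nabla_i\de g+g\,\de\la_i$ we get, by induction on $J$,
$$ \de(\nabla_JQ)=\nabla_J\de Q+\sum_{0\ne K\le J}\binom{J}{K}(\nabla_{J-K}Q)\,\om_K\ . $$

Now apply $\de$ to (3). The term $\sum(\nabla_JQ)\,\de F_J$ lies in $\E_k$. So does $\sum F_J\nabla_J\de Q$, by lemma 1(iii) and $\de Q\in\E_1$. The terms with $|K|\le k-2$ lie in $\E_{m+k-3}$, which contains $\E_k$ because $m\ge3$. All other terms have $K=J$, or $|J|=k$ and $K=J-e_i$. Therefore
$$ Q\,\Om+(\nabla_iQ)\,\Om^i\ \in\ \E_{m+k-3}\ , \eqno(7) $$
where
$$ \Om=\sum_{J\ne0}F_J\,\om_J\ ,\qquad \Om^i=\sum_{|J|=k}j_i\,F_J\,\om_{J-e_i}\ . $$
By (6), $\Om^i\in\E_{m+k-2}$ and $\eta_2[\Om^i]_{m+k-2}=\s^ib$. For $\Om$ we compute
$$ D_2\Om=L\,\de\la_2-F_u\,\de\la_2+\sum_{J\ne0}(D_2F_J)\,\om_J\ . $$
The right hand side lies in $\E_{m+k-1}$ by lemma 1(iii). Hence $\Om\in\E_{m+k-2}$ by lemma 1(ii). Taking symbols, multiplying by $\eta_2$ and using (6), we get
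$$ \eta_2^2\,[\Om]_{m+k-2}=\eta_2\{\s,b\}+(D_2\s)\,b\ . $$
Thus (5) is $\eta_2^2$ times the symbol of order $m+k-2$ of (7). \EOP

\head{Theorem 2} {\it Let $X$ be a $\mu$-symmetry of $\De$, and assume {\rm (H1)--(H3)}. Then $\mu$ has order at most two on $S^\infty$.}

\head{Proof} Let $\mu$ have order at most $m$, with $m\ge3$. We show that $b=0$. By (2) we have $\eta_2[\de\la_i]_m=\eta_ib$, so all the $\la_i$ then have order at most $m-1$, and the theorem follows by descent.

Take $z'$ as in lemma 4, as close to $z$ as needed. Coprimality is an open condition. Hence, at all points near $z'$, multiplication by $\eta_2\tau$ is injective on polynomials modulo $\s$. By (H1), $Q$ can be used as one of the coordinates on $S^\infty$.

Suppose that $b=Q^nb_n$ near $z'$, with $b_n$ smooth; this is true for $n=0$. We have
$$ \{\s,Q^nb_n\}=Q^n\{\s,b_n\}+n\,Q^{n-1}\tau\,b_n\ . $$
Substitute this in (5), divide by $Q^n$, and set $Q=0$. The result is
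$$ (n+1)\,\eta_2\,\tau\,b_n=0\quad\hbox{on }Q=0\ . $$
So $b_n$ vanishes on $Q=0$, and $b=Q^{n+1}b_{n+1}$. By induction, $b$ vanishes to infinite order at $z'$. In case (a), analytic continuation gives $b=0$ near $z$.

In case (b) put $c=Qb$. Then (5) becomes
$$ \eta_2\{\s,c\}+(D_2\s+\eta_2\la_i\s^i)\,c=0\ . $$
This is a linear system $A^iD_ic+Bc=0$ for the coefficients of $c$, in which $A(\z)=\z_iA^i$ is multiplication by $\eta_2\z_i\s^i$. At $z$ the matrix $A(\z)$ is injective for all complex $\z\ne0$, so the system is of finite type.

Explicitly, by the Nullstellensatz the maximal minors of $A(\z)$ generate an ideal containing all monomials of some degree $\ell$. By Cramer's rule, for $|J|=\ell$ we then have $\z^JI=C_J(\z)A(\z)$, with $C_J$ a matrix polynomial homogeneous of degree $\ell-1$. Hence the system, differentiated $\ell-1$ times, can be solved for all $D_Jc$ with $|J|=\ell$. This holds at $z$, and so near $z$. The vector $V=(D_Jc)_{|J|<\ell}$ therefore satisfies linear equations $D_iV=M_iV$, and $V(z')=0$.

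Choose $N\ge k$ larger than the orders of $V$ and the $M_i$. On the manifold with coordinates $x$ and the internal $u_J$, $|J|\le N$, consider the truncated total derivatives $D_i^{(N)}$ and the fields $\pa/\pa u_J$ with $|J|=N$. Their flows preserve the zero set of $V$. Their brackets span the tangent space, because $[\pa/\pa u_{J+e_2},D_2^{(N)}]=\pa/\pa u_J$ for $|J|<N$. By the Chow--Rashevskii theorem \cite{Mon}, any two points of a connected neighbourhood of $z$ are joined by a chain of integral curves of these fields. Thus $V=0$ near $z$, and $b=0$. \EOP

\head{Theorem 3} {\it Let $X$ be a $\mu$-symmetry of $\De$, with $\mu$ of any order, and assume {\rm (H1)--(H3)}. If $(p,k)$ is neither $(2,2)$ nor $(2,3)$, then $\mu=DP$ with $P=P(x,u^{(1)})$, and $e^PQ$ is a contact symmetry of $\De$. In particular, the $X$-invariant solutions are exactly those invariant under this contact symmetry.}

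\head{Proof} By theorem 2, $\mu$ has order at most two. Either $p\ge3$ or $k\ge4$, so lemma 3 applies with $m=2$. We conclude by (4). \EOP

\head{Corollary} {\it Under {\rm (H1)--(H3)}, for all $p,k\ge2$, a standard symmetry of the form $e^PQ$ is a contact symmetry.}

\head{Proof} Apply theorem 2 to $\mu=DP$, and then lemma 1(ii). \EOP

\head{Remark 2} Theorem 2 fails without (H2), and it fails for symbols with repeated factors, for every $p\ge2$. Indeed $u_1e^{u_{11}}$ is a symmetry of both $u_{12}=0$ and $u_{111}=0$. For these equations $X=\pa_1$ is therefore a $\mu$-symmetry with the third order form $\mu=Du_{11}$. It is also essential that $Q$ vanish: where $Q\ne0$, any nonvanishing standard symmetry $W$ makes $X$ a $\mu$-symmetry with $\mu=D\log|W/Q|$. \EOR

\section{Reduction, and systems of PDEs}

Let now $\De$ be a smooth system $F=(F^1,\dots,F^r)=0$ of order $k\ge1$, for $q\ge1$ unknowns $u^a$. Let $X$ be a Lie-point vector field. We work near a point of $S_\De\cap\I_X$ at which $\xi\ne0$, and at which the Jacobian $\Sigma$ of $F$ with respect to the derivatives of order $k$ has rank $r$. The functions $D_JQ^a$, $|J|<k$, then have independent differentials. The standard prolongation $X^{(k)}$ is tangent to $\I_X$ and does not vanish.

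\head{Definition 3} The field $X$ {\bf reduces} $\De$ if on $\I_X$ we have $F=AH$, with $A$ an invertible matrix function and $X^{(k)}H=0$. \EOD

In coordinates adapted to $X$, the reduced system $H=0$ has $p-1$ independent variables. The following is the usual criterion of conditional invariance, see \cite{ZTP,BKP}.

\head{Lemma 6} {\it The field $X$ reduces $\De$ if and only if there are smooth matrices $C$ and $B^J$ such that
$$ X^{(k)}F=CF+\sum_{|J|<k}B^JD_JQ\ . \eqno(8) $$}

\head{Proof} By Hadamard's lemma, (8) means that $X^{(k)}F=CF$ on $\I_X$. If $F=AH$, this holds with $C=(X^{(k)}A)A^{-1}$. Conversely, solve $X^{(k)}A=CA$ on $\I_X$ with $A=I$ on a transversal hypersurface, and put $H=A^{-1}F$. \EOP

\head{Remark 3} A Lie-point $\mu$-symmetry in the sense of definition 1 reduces $\De$, whatever the order of $\mu$. Indeed (3) gives $X^{(k)}F=\sum B^JD_JQ$ on $S^\infty$. Fixing the internal coordinates of order above $k$, we get such an identity on $S_\De$, and this is (8). \EOR

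To state the converse we pass to first order form. Put $\wh M=J^{(k-1)}M$, with dependent variables $w^a_J$, $|J|<k$. On it, $\wh X=X^{(k-1)}$ is a Lie-point vector field. The equations $w_J=u_J$ and $w_{J;i}=u_{J+e_i}$ embed $J^{(k)}M$ in $J^{(1)}\wh M$. The {\bf first order form} $\wh\De$ of $\De$ is the system whose solution manifold is the image of $S_\De$. Its solutions are the $(k-1)$-jets of the solutions of $\De$, and $\wh\De=\De$ when $k=1$.

For a matrix form $\mu=\La_i\,\d x^i$ on $J^{(1)}\wh M$, the $\mu$-prolongation of \cite{GM} is
$$ \wh Y=\wh X^{(1)}+\sum_{a,J}(\La_i\wh Q)^a_J\,\frac{\pa}{\pa w^a_{J;i}}\ , $$
where $\wh Q$ is the characteristic of $\wh X$. As noted in \cite{GM}, no compatibility condition arises at first order, and we impose none. Thus $\wh X$ is a $\mu$-symmetry of $\wh\De$ when $\wh Y$ is tangent to its solution manifold.

\head{Theorem 4} {\it The field $X$ reduces $\De$ if and only if $\wh X$ is a $\mu$-symmetry of $\wh\De$ for some matrix form $\mu$ on $J^{(1)}\wh M$.}

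\head{Proof} Along $J^{(k)}M$ we have $\wh X^{(1)}=X^{(k)}$ and $\wh Q_J=D_JQ$.

Let $\wh X$ be a $\mu$-symmetry, and extend $F$ to $J^{(1)}\wh M$. Then $\wh YF$ is a combination of $F$ and of the equations defining $J^{(k)}M$. On $\I_X$ the latter vanish and $\wh Y=X^{(k)}$. So $X^{(k)}F=CF$ on $\I_X$, and lemma 6 applies.

Conversely, assume (8). Let $R$ be a smooth right inverse of $\Sigma$, and put
$$ v=-R\sum_{|J|<k}B^J\wh Q_J\ . $$
This has components $v^a_K$, $|K|=k$, which are linear in $\wh Q$. We may therefore define matrices $\La_i$ on $J^{(k)}M$ by
$$ (\La_i\wh Q)^a_J=v^a_{J+e_i}\quad(|J|=k-1)\ ,\qquad(\La_i\wh Q)^a_J=0\quad(|J|<k-1)\ , $$
and extend them smoothly to $J^{(1)}\wh M$. Along $J^{(k)}M$ we get $\wh Y=X^{(k)}+\sum v^a_K\,\pa/\pa u^a_K$. This field is tangent to $J^{(k)}M$, and $\wh YF=X^{(k)}F+\Sigma v=CF$. \EOP

\section{Examples}

We will use a necessary condition on contact symmetries. Let $W$ be one, and put $\s_W=W_{u_i}\eta_i$. Applying $\de$ to $LW=0$ and taking symbols of order $k$, lemma 1(iii) gives
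$$ \{\s,\s_W\}+\sum_J(D_JW)\,\frac{\pa\s}{\pa u_J}\equiv0\pmod\s\ . \eqno(9) $$
In examples 1 and 2 we work with analytic germs. By the corollary to theorem 3, to prove that a $\mu$-symmetry is genuine we need only exclude contact symmetries $e^PQ$.

\subsubsection*{Example 1. The case $(p,k)=(2,2)$}

Consider the nonlinear wave equation
$$ u_{tt}=(c^2u_x)_x\ ,\qquad c=c(u)>0\ ,\quad c'\ne0\ . $$
Let $b(u)$ solve $b''=c^2b$, with $b\ne0$ and $b'\ne\pm cb$ at the point considered. Set
$$ X=b'\,\pa_x+b\,\pa_t\ ,\qquad\mu=u_t\,\d x+c^2u_x\,\d t\ . $$
Condition (2) is the equation itself. With $Q=-(b'u_x+bu_t)$ and $N=-(b'u_t+c^2bu_x)$, one checks that on solutions
$$ \nabla_tQ=\nabla_xN\ ,\qquad\nabla_tN=\nabla_x(c^2Q)\ . $$
Hence $\nabla_t^2Q=\nabla_x^2(c^2Q)$, which is (3). This $\mu$-symmetry comes from one of the potential symmetries supplied by the hodograph linearization, see \cite{BC}. Take $z$ on an invariant solution, for instance a constant one. Conditions (H1)--(H3) hold, (H2) because $X$ is not characteristic.

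Let $W$ be a contact symmetry. We use $\a=u_t+cu_x$ and $\b=u_t-cu_x$ as first order coordinates, and put ${\cal D}=D_t-cD_x$. At $(\eta_x,\eta_t)=(1,c)$, equation (9) reads
$$ 2c\,{\cal D}W_\a+c'\,\big((\a+\b)W_\a-W\big)=0\ . \eqno(10) $$
Here ${\cal D}u=\b$ and ${\cal D}\a=c'\a(\a-\b)/(2c)$, while ${\cal D}\b$ contains $u_{xt}$. So $W_{\a\b}=0$. All terms of (10) other than $c'W$ are then affine in $\b$, whence $W_{\b\b}=0$. Replacing $c$ by $-c$ gives $W_{\a\a}=0$.

If $W=e^PQ$, it follows that $W=A\a+B\b$, with $A,B$ functions of $(x,t,u)$. The coefficient of $\b$ in (10), and its counterpart for $-c$, give
$$ 2cA_u=c'(B-A)=-2cB_u\ . $$
Thus $W_{u_t}=A+B$ and $W_{u_x}=c(A-B)$ do not depend on $u$. Their ratio $b'/b$ is then constant, and so is $c^2=b''/b$. This is a contradiction, so $X$ is genuine. The exception $(2,2)$ in theorems 1 and 3 does occur.

\subsubsection*{Example 2. The case $(p,k)=(2,3)$}

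The classical equation of hexagonal webs,
$$ D_xD_y\log(u_x/u_y)=0\ , $$
has the square-free symbol $\s=\eta_x\eta_y(\eta_x/u_x-\eta_y/u_y)$. Let $z$ be the jet of $u=(3x+4y)/5$ at the origin, and set
$$ Q=u_x^2+u_y^2-1\ ,\qquad\mu=-\frac{u_{xy}}{u_y}\,\d x-\frac{u_{xy}}{u_x}\,\d y\ . $$
Conditions (H1)--(H3) hold, and (2) is again the equation itself.

The linearization is $L=D_xD_y\Theta$, with $\Theta=u_x^{-1}D_x-u_y^{-1}D_y$. Adjoin a variable $h$ with $Dh=h\mu$, so that (3) becomes $L(hQ)=0$. We have
$$ D_y(hu_x)=0\ ,\qquad D_x(hu_y)=0\ ,\qquad\Theta h=0\ . $$
Since $hQ=h^{-1}[(hu_x)^2+(hu_y)^2-h^2]$, these give
$$ \Theta(hQ)=2D_x(hu_x)-2D_y(hu_y)\ , $$
which is annihilated by $D_xD_y$. So (3) holds.

For a contact symmetry $W$, equation (9) at $\eta=(1,0)$ and $\eta=(0,1)$ gives $D_yW_{u_x}=D_xW_{u_y}=0$. The second derivatives of $u$ are free, so $W$ is affine in $(u_x,u_y)$. It cannot vanish on an arc of the circle $Q=0$ unless it is zero. The $\mu$-symmetry is therefore genuine. By lemma 3 it admits no first order $\mu$, so the bound in theorem 2 is sharp.

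Here $X$ is a contact field, but it can be made Lie-point. Put $g(u_x)=(1-u_x^2)^{1/2}$; by (4) we may replace $Q$ with $u_y-g$. The contact transformation
$$ \bar x=x+yg'\ ,\quad\bar y=y\ ,\quad\bar u=u-y(g-u_xg')\ ,\quad\bar u_{\bar x}=u_x\ ,\quad\bar u_{\bar y}=u_y-g $$
is regular at $z$ and changes the symbol by a linear substitution. By remark 1, $\pa/\pa\bar y$ is a genuine $\mu$-symmetry of the transformed third order equation.

\subsubsection*{Example 3. Repeated factors}

For $k\ge2$ and $u>0$ consider
$$ u_t=u^2D_x^2G\ ,\qquad G=(uD_x)^{k-2}u\ , $$
whose symbol is a multiple of $\eta_x^k$. On a solution define $y$ by $\d y=u^{-1}\d x-(D_xG)\,\d t$. Then $x(y,t)$ satisfies $x_y=u$ and $x_t=\pa_y^kx$; for $k=2$ this is a form of the linearization in \cite{BK}. Adding $\varepsilon e^{y+t}$ to $x$ gives a new solution, and changes $u(x,t)$ by $\varepsilon e^{y+t}(1-u_x)$ to first order. Hence $X=\pa_x+\pa_u$ is a $\mu$-symmetry, with
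$$ \mu=u^{-1}\d x+(1-D_xG)\,\d t\ . $$
Its invariant solutions are $u=x+{\rm const}$.

Suppose $W=e^P(1-u_x)$ is a standard symmetry. Eliminate the $t$-derivatives, let $m\ge1$ be the order of $W$ in $x$, and put $s=\pa W/\pa(D_x^mu)$. Write the equation as $u_t=f$. The linearizations of $W$ and $f$ satisfy $D_t\ell_W-[\ell_f,\ell_W]=\ell_f'$, where the prime is the derivative along $W$ \cite{MSS}. The coefficient of $D_x^{m+k-1}$ gives
$$ D_x(s/u^m)=0\quad(m\ge2)\ ,\qquad uD_xs-u_xs+W=0\quad(m=1)\ . $$
If $m\ge2$, then $s/u^m$ depends on $t$ alone and vanishes for $u_x=1$, so $s=0$, a contradiction. If $m=1$, the coefficient of $u_{xx}$ shows that $W=h(x,t,u)(1-u_x)$. Then $h_u=0$ and $h=uh_x$, so $h=0$. Thus $X$ is genuine for every $k\ge2$, and the square-free hypothesis cannot be removed from theorem 3.

\subsubsection*{Example 4. Scalar and matrix forms}

The field $X=\pa_1$ reduces
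$$ u_{11}+u_{22}+u_{33}=x^1u_1 $$
to the Laplace equation in two variables. Near an invariant solution it is not a $\mu$-symmetry for any smooth scalar $\mu$, of any order.

Otherwise, theorem 3 would give a contact symmetry $W=e^Pu_1$. By (9), the matrix $D_iW_{u_j}+D_jW_{u_i}$ is a multiple of the identity. Let ${\cal H}$ be the Hessian of $W$ in the $u_i$. Then ${\cal H}U+U{\cal H}$ is a multiple of the identity for every traceless symmetric $U$. So any two eigenvalues of ${\cal H}$ have zero sum, and ${\cal H}=0$. Hence $P=P(x,u)$, and the same condition makes $P$ constant. But $Lu_1=u_1\ne0$.

On the other hand, take the first order form of the equation, with unknowns $(u,w_1,w_2,w_3)$. Let $\La_1$ have the single nonzero entry $-1$, in row $w_1$ and column $u$. Then $\pa_1$ is a $\mu$-symmetry with the constant form $\mu=\La_1\,\d x^1$. So the converse in theorem 4 needs the passage to a system, and theorem 1 has no analogue for matrix forms.

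\end{document}
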